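\documentclass[12pt,amsfonts]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{{\rm Tr}\,}

\title{Heat fluctuations in a quenched ferromagnet beyond the Gaussian
approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the heat exchanged between two times after a quench is
studied in the $N$-component lattice Ginzburg-Landau model, keeping the full
quartic interaction. For every dimension, positive bath temperature and
initial state, the aging limit of the large deviation function is obtained
exactly for $N=1$, for $N\to\infty$, and also for the kinetic Ising model.
It is an even function, fixed by the equilibrium free energy. For the
remaining values of $N$ the same formula is an upper bound, accurate to
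$O(N^{-1/4})$. In the large-$N$ and planar Ising models it is explicit and has
symmetric pairs of singular thresholds. For every $N$ both tails decay at a
rate equal to the inverse bath temperature and the asymmetry function is
bounded. Hence the two-temperature fluctuation relation of the Gaussian theory
does not hold in the interacting model. The proof rests on two-sided bounds on
the transition probability which are uniform in the volume and hold at phase
coexistence.
\end{abstract}

\maketitle

Rare fluctuations of a system in equilibrium are controlled by its
thermodynamic potentials. Away from equilibrium large deviation functions take
their place \cite{touchette}, but they depend on the dynamics and can seldom
be computed in the presence of interactions. Much of what is known in general
comes from fluctuation relations \cite{fr}. For the heat $Q$ exchanged between
two bodies whose inverse temperatures differ by $\Delta\beta$, these take the
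form
\begin{equation}
\ln\frac{P(Q)}{P(-Q)}=\Delta\beta\,Q .
\label{fr}
\end{equation}

It is natural to ask whether an aging system generates by itself the
temperatures entering such a relation. The heat statistics of glassy models
\cite{crisrit} and of coarsening Ising systems \cite{cgp} have been explored
by simulations. The closest analytical work is that of Corberi, Gonnella,
Piscitelli and Zannetti \cite{cgpz}, who treated a quenched ferromagnet by
means of the self-consistent Gaussian Hamiltonian of the large-$N$ limit. They
found a single condensation threshold at negative $Q$, and tails governed by
two internal inverse temperatures $\beta_0,\beta_M$ which enter a relation
like Eq.~(\ref{fr}). They left open the cases of finite $N$ and of the critical
quench. Subsequent exact calculations have dealt with independent Gaussian
modes \cite{zcgp,csz,review} or with the Curie-Weiss model \cite{meibohm}. To
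our knowledge, none is available for a short-range ferromagnet coarsening
under its actual nonlinear dynamics.

In this Letter we carry out such a calculation, at any bath temperature $T>0$,
including $T_c$. We determine the aging limit of the heat large deviation
function for a scalar order parameter, for Ising spins and, without
linearizing the dynamics, for $N\to\infty$. For intermediate $N$ we prove the
corresponding upper bound, a lower bound which misses it by $O(N^{-1/4})$, and
the exact form of the tails. The outcome differs from the Gaussian one even at
$N=\infty$. Singular thresholds survive, but they come in pairs and have a
different origin, while Eq.~(\ref{fr}) fails.

We work on a periodic cubic lattice of side $L\ge3$ and volume $V=L^d$, with
$\vp_x\in\mathbb R^N$. There are $n=NV$ degrees of freedom. The Hamiltonian is
\begin{equation}
H=\frac12\sum_{\av{xy}}|\vp_x-\vp_y|^2+N\sum_xU(s_x),\qquad
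U(s)=\frac r2s+\frac g4s^2,\qquad s_x=\frac{|\vp_x|^2}{N},
\label{ham}
\end{equation}
with $r<0$ and $g>0$. Starting from an arbitrary initial distribution, the
field evolves by
\begin{equation}
d\vp=-\nabla H\,dt+\sqrt{2T}\,d\xi ,
\end{equation}
where $\xi$ is a standard Brownian motion and $\nabla$ is the gradient in
$\mathbb R^n$. The symbol $\Delta$ is reserved for the lattice Laplacian. We
write $\cA=T\nabla^2-\nabla H\cdot\nabla$ for the generator, $K_t=e^{t\cA}$,
$\nu K_t$ for the evolution of a distribution $\nu$, and
$\pi=e^{-\beta H}/Z$, with $\beta=1/T$, for the Gibbs measure. The letters
$C,c$ denote positive constants which may depend on $d,r,g,T$, but not on $N$,
$L$ or the initial state.

Let $p_t(\vp,\vp')$ be the transition density \emph{relative to} $\pi$. It is
symmetric by detailed balance. The heat absorbed in the interval $[t_w,t]$, of
length $\tau=t-t_w$, is the change of $H$, and its distribution is
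\begin{equation}
P(Q;t,t_w)=\int d\pi(\vp)\,d\pi(\vp')\,f_w(\vp)\,p_\tau(\vp,\vp')\,
\delta\big(Q-H(\vp')+H(\vp)\big),
\label{prob}
\end{equation}
where $f_w(\vp)$ is the average of $p_{t_w}(\vp_0,\vp)$ over the initial
configuration $\vp_0$. The large deviation function is
\begin{equation}
\cL(\cQ;t,t_w)=\lim_{\delta\to0}\lim_{V\to\infty}\frac1n
\ln{\rm Prob}\big(|Q/n-\cQ|<\delta\big).
\end{equation}
We do not assume that the limit in $V$ exists at finite times. Every statement
about $\cL$ holds for both the upper and the lower limit.

Let us first look at equilibrium, where $f_w=1$. Then Eq.~(\ref{prob}) defines
a distribution $P_{eq}(Q;\tau)$ which is even in $Q$. Replacing also $p_\tau$
by $1$ gives the law $P_\infty(Q)$ of the energy difference of two independent
Gibbs samples. In terms of
$\psi(b)=\lim_{V\to\infty}n^{-1}\ln\int e^{-bH}d\vp$, its large deviation
function is
\begin{equation}
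\cL_\infty(\cQ)=\min_{|z|<\beta}\,[\Lambda(z)-z\cQ],\qquad
\Lambda(z)=\psi(\beta-z)+\psi(\beta+z)-2\psi(\beta).
\label{linf}
\end{equation}
For differentiable $\psi$ this is the G\"artner-Ellis theorem. In general it
is the usual equivalence of ensembles for short-range interactions
\cite{ensembles}: the upper bound is Chebyshev's inequality, and the lower one
follows by cutting the lattice into large independent boxes and using the law
of large numbers at the inverse temperatures $\beta\pm z$. Since $H/N$ lies
between $\sum_x(cs_x^2-C)$ and $\sum_x(Cs_x^2+C)$, rescaling the field gives
$\psi(b)=-\frac14\ln b+O(1)$ as $b\to0$. Therefore
\begin{equation}
\cL_\infty(\cQ)=-\beta|\cQ|+\tfrac14\ln|\cQ|+O(1),\qquad|\cQ|\to\infty .
\label{tail}
\end{equation}

We now turn to the quench. Define
\begin{equation}
\epsilon_\pm(t)=\sup_{L,\vp,\vp'}\Big[\pm\frac1n\ln p_t(\vp,\vp')\Big].
\end{equation}
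These quantities are nonnegative and, by the Chapman-Kolmogorov equation,
nonincreasing. The same is true at fixed $L$. From Eq.~(\ref{prob}), for every
$Q$ and every volume,
\begin{equation}
-\epsilon_-(t_w)-\epsilon_-(\tau)\le\frac1n
\ln\frac{P(Q;t,t_w)}{P_\infty(Q)}\le\epsilon_+(t_w)+\epsilon_+(\tau).
\label{sandwich}
\end{equation}
We shall prove that
\begin{align}
\epsilon_\pm(t)&\le C &&\text{for all $N$ and $t\ge1$},\label{A}\\
\epsilon_+(t)&\le C\min\big\{(\ln t)^{-\frac1{d+1}},\,
t^{-\frac1{2d+3}}+N^{-1}\big\} &&\text{for all $N$ and $t\ge2$},\label{B}\\
\epsilon_-(t)&\le C\big(t^{-\frac1{8d+8}}+N^{-\frac14}\big)
&&\text{for all $N$ and $t\ge1$},\label{C}\\
\epsilon_-(t)&\to0\quad\text{as }t\to\infty &&\text{for $N=1$}.\label{D}
\end{align}
The exponents have not been optimized. These bounds do not say that the system
equilibrates in a time independent of $L$, which is false below $T_c$.
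Equation (\ref{D}) says instead that any configuration can be reached from any
other, even from the opposite phase, with a probability falling short of the
Gibbs weight by an arbitrarily small exponential rate.

We begin with Eq.~(\ref{A}), which expresses the strong confinement due to the
quartic term. Let $Y=V^{-1}\sum_xs_x^4$. The bonds contribute a nonpositive
amount to $\cA Y$, because $|\vp_x|^8$ is convex, and one finds
$\cA Y\le C-cY^{5/4}$. Likewise, for fixed $a>0$,
$\cA e^{a|\vp|^2}\le e^{a|\vp|^2}(C_an-c_a|\vp|^4/n)$. By Jensen's inequality
$\av Y$ and $n^{-1}\ln\av{e^{a|\vp|^2}}$ obey $\dot y\le C-cy^{5/4}$ and
$\dot y\le C_a-c_ay^2$, respectively. Thus, whatever the initial
configuration,
\begin{equation}
\frac1V\sum_x\av{s_x^4}\le C,\qquad \av{e^{a|\vp|^2}}\le e^{C_an}
\qquad(t\ge1/4).
\label{mom}
\end{equation}
By stationarity the same holds under $\pi$. Let $D(\nu|\nu')$ denote the
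relative entropy. The Hessian of $H$ is bounded below by $-|r|$, so that
Wang's Harnack inequalities \cite{wang,bgl} apply, with constants independent
of $n$:
\begin{equation}
[K_tf(\vp)]^2\le e^{C_t|\vp-\vp'|^2}K_tf^2(\vp'),\qquad
D(\nu K_t|\nu'K_t)\le C_t\av{|X-X'|^2}.
\label{harnack}
\end{equation}
Here $(X,X')$ is any coupling of $\nu$ and $\nu'$. Dividing the first
inequality by the exponential and integrating over $d\pi(\vp')$ gives
$[K_{1/4}f(\vp)]^2\le e^{C(n+|\vp|^2)}\pi(f^2)$. Applying $K_{1/4}$ once more
and using Eq.~(\ref{mom}), we see that $p_{1/2}(\vp,\cdot)$ has norm at most
$e^{Cn}$ in $L^2(\pi)$. Hence $p_1\le e^{Cn}$. In the other direction,
Jensen's inequality gives
\begin{equation}
\ln p_{2t}(\vp,\vp')=\ln\pi\big(p_t(\vp,\cdot)p_t(\vp',\cdot)\big)
\ge-D(\pi|\delta_\vp K_t)-D(\pi|\delta_{\vp'}K_t).
\label{jensen}
\end{equation}
The second inequality (\ref{harnack}), applied at time $1/4$ to $\pi$ and
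$\delta_\vp K_{1/4}$, shows that $D(\pi|\delta_\vp K_{1/2})\le Cn$. This proves
Eq.~(\ref{A}).

It follows that at fixed $n$ and for $t\ge2$ the function $p_t(\vp,\cdot)$ is
bounded above and away from zero. Its gradient is bounded by the smoothing
property of $K_1$ \cite{bgl}, and its time derivative is bounded by the
spectral theorem. This justifies the differentiations and integrations by
parts below.

The next step is to show that a state which dissipates little has nearly the
equilibrium free energy. Let $\nu=f\pi$, with $f$ as regular as just
described, and let $\av\cdot$ refer to $\nu$. Put
\begin{equation}
v=\nabla\ln f,\qquad u=v-\beta\nabla H,\qquad I(\nu)=\av{|v|^2},\qquad
D(\nu)=D(\nu|\pi).
\end{equation}
Thus $u$ is the logarithmic gradient of the Lebesgue density of $\nu$, and
along the dynamics $dD/dt=-TI$. Integration by parts gives
$I=\av{|u|^2}+\beta^2\av{|\nabla H|^2}-2\beta\av{\nabla^2H}$. Since
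$|\nabla H|^2\ge N\sum_x(cs_x^3-C)$ and $\nabla^2H\le CN\sum_x(1+s_x)$,
\begin{equation}
\av{|u|^2}+N\sum_x\av{s_x^3}\le Cn\qquad\text{if }I\le n .
\label{apriori}
\end{equation}
We shall also use the Stam-Gross inequality \cite{stam,bgl}. It states that
the differential entropy $S$ of a density on $\mathbb R^m$ obeys
\begin{equation}
S\ge\tfrac12\ln\det(2\pi eG)+\tfrac m2-\tfrac12\av{u\cdot Gu}
\label{stam}
\end{equation}
for every positive definite matrix $G$. Given an integer $\ell\ge2$, cut each
axis into intervals of length between $\ell$ and $2\ell$, thereby dividing the
lattice into boxes. Let $\Gamma$ be the set of sites having some coordinate at
the right end of its interval. If $L<\ell$ we take a single box and
$\Gamma=\emptyset$. In all cases $|\Gamma|\le dV/\ell$. Assuming
$I(\nu)\le\eta n$ with $\eta\le1$, we derive two bounds on $D(\nu)$.

The first is a quantitative form of Holley's free energy argument
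\cite{holley}, and is effective at fixed $N$. Replace $U$, to the left of the
point where $U'=1/2$, by its tangent at that point. This makes the site
potential uniformly convex and changes it by at most $CN$. By the
Bakry-\'Emery and Holley-Stroock criteria \cite{bgl}, the Gibbs measure in any
set $B$, with any boundary values, satisfies the logarithmic Sobolev
inequality
\begin{equation}
D\le Ce^{CN|B|}I .
\label{lsi}
\end{equation}
Given $\vp_\Gamma$, the measure $\pi$ is a product over the boxes. The chain
rule for entropy and the tensorization of Eq.~(\ref{lsi}) then give
$D(\nu)\le D(\nu_\Gamma|\pi_\Gamma)+Ce^{CN\ell^d}\eta n$, where the subscript
denotes the marginal on $\Gamma$.

To bound $D(\nu_\Gamma|\pi_\Gamma)=-S(\nu_\Gamma)-\av{\ln\pi_\Gamma}$, note
that the logarithmic gradient of a marginal is a conditional average of $u$.
Hence Eq.~(\ref{stam}) with $G=1$ gives
$-S(\nu_\Gamma)\le\frac12\sum_{x\in\Gamma}\av{|u_x|^2}$. Moreover,
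$\pi_\Gamma$ is the $\pi$-average of the conditional Gibbs density on
$\Gamma$. The normalization of the latter is at most $e^{CN|\Gamma|}$, because
bond energies are nonnegative. Jensen's inequality and $\pi(s_x)\le C$ yield
$-\ln\pi_\Gamma\le CN\sum_{x\in\Gamma}(1+s_x^2)$. Averaging over the
translations of $\Gamma$ and using Eq.~(\ref{apriori}), we obtain
\begin{equation}
D(\nu)/n\le C\big(\ell^{-1}+e^{CN\ell^d}\eta\big).
\label{small}
\end{equation}

The second bound is effective at large $N$. Let $G=T(-\Delta+\mu)^{-1}$ and
$\sigma=G_{xx}$, where $\mu>0$ is the unique solution of the finite-volume gap
equation $\mu=r+g\sigma$. From $\mu\le g\sigma\le gT/\mu$ we have
$\mu,\sigma\le C$. Completing the square,
\begin{equation}
H=\tfrac12\vp\cdot(-\Delta+\mu)\vp+\frac{gN}4\sum_x(s_x-\sigma)^2
-\frac{gn}4\sigma^2 .
\label{square}
\end{equation}
For positive $V\times V$ matrices $G'$ with diagonal entries $\sigma$, set
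\begin{equation}
F(G')=\tfrac\beta2\tr(-\Delta G')-\tfrac12\ln\det(2\pi eG')+\beta VU(\sigma).
\end{equation}
Then $F(G)=-\frac12\ln\det(2\pi G)-\beta gV\sigma^2/4$, and dropping the middle
term of Eq.~(\ref{square}) gives $\ln Z\le-NF(G)$. Below $T_c$ the norm of $G$
diverges with $V$. We therefore use the matrix $G'$ obtained from $G$ by
deleting the entries between different boxes. Its norm is at most
$\sigma(2\ell)^d$. Fischer's inequality $\det G'\ge\det G$, together with
$|G_{xy}|\le\sigma$ on the bonds between boxes, gives
$F(G')\le F(G)+CV/\ell$.

Let $G'$ act on each component of the field. Two integrations by parts, the
first using $H=\frac12\vp\cdot\nabla H-\frac{gN}4\sum_xs_x^2$, give
\begin{align}
\beta\av H&=\frac n2+\frac12\av{v\cdot\vp}-\frac{\beta gN}4\sum_x\av{s_x^2},\\
\av{u\cdot G'u}&=\av{v\cdot G'u}+\beta N\tr(-\Delta G')
+\beta\sigma\sum_x\av{Nr+(N+2)gs_x}.
\end{align}
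Inserting these identities and Eq.~(\ref{stam}) into
$D(\nu)=\beta\av H-S+\ln Z$, we find
\begin{equation}
D(\nu)+\frac{\beta gN}4\sum_x\av{(s_x-\sigma)^2}\le\ln Z+NF(G')
+\beta g\sigma\sum_x\av{s_x}+\frac12\av{v\cdot(\vp+G'u)}.
\label{key}
\end{equation}
By Eq.~(\ref{apriori}) and the Cauchy-Schwarz inequality,
\begin{equation}
\frac{D(\nu)}n+\frac1V\sum_x\av{(s_x-\sigma)^2}
\le C\big(\ell^{-1}+\ell^d\sqrt\eta+N^{-1}\big).
\label{large}
\end{equation}
The best choice of $\ell$ makes the right side at most
$C(\eta^{1/(2d+2)}+N^{-1})$. For later use, notice that Eq.~(\ref{key}) with
$\nu=\pi$ and $G'=G$ gives
\begin{equation}
0\le-\ln Z-NF(G)\le CV .
\label{sph}
\end{equation}

To pass from entropy to pointwise bounds we differentiate a R\'enyi
divergence, as in Ref.~\cite{vw}. Suppose that $I\le\eta n$ implies
$D\le\delta n$. For $f=p_t(\vp,\cdot)$ and $q\ge2$, let
$y=(q-1)^{-1}\ln\pi(f^q)$ and $\nu_q=f^q\pi/\pi(f^q)$. Then
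\begin{equation}
\dot y=-\frac TqI(\nu_q),\qquad D(\nu_q)=q\,\nu_q(\ln f)-(q-1)y\ge y .
\label{renyi}
\end{equation}
The last step uses $\nu_q(\ln f)\ge y$, which is Jensen's inequality for
$\nu_q(f^{1-q})=e^{(1-q)y}$. As long as $y>\delta n$, therefore, $y$ decreases
at a rate of at least $T\eta n/q$. Since $y(2)\le Cn$, it is below $\delta n$
after a time $Cq/\eta$. Finally,
$p_{t+1}(\vp,\cdot)=K_1f\le(K_1f^q)^{1/q}\le e^{Cn/q+y}$ by Eq.~(\ref{A}), so
that
\begin{equation}
\epsilon_+(t)\le\delta+C/q\qquad\text{for }t\ge Cq/\eta .
\end{equation}
Take $q=\ell$. Equation (\ref{small}) with $\eta=e^{-CN\ell^d}/\ell$ gives
$\epsilon_+\le C(N/\ln t)^{1/d}$. Equation (\ref{large}) with
$\eta=\ell^{-2d-2}$ gives $\epsilon_+\le C(t^{-1/(2d+3)}+N^{-1})$. Using the
former for $N\le(\ln t)^{1/(d+1)}$ and the latter otherwise completes the proof
of Eq.~(\ref{B}).

The lower bounds need a different idea. States with nearly the equilibrium
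free energy may have quite different domain patterns, and we must show that
the dynamics can pass from one to another at little cost. At large $N$ this is
achieved by rotating the field slowly into an independent equilibrium sample.

Fix $\vp$ and $t\ge4$. Since $D\le Cn$ at time $2$ and $dD/dt=-TI$, there is a
time $t_0\in[2,t]$ at which $\nu=\delta_\vp K_{t_0}$ has $I(\nu)\le Cn/t$. We
may take $t$ so large that this is at most $n$, as otherwise Eq.~(\ref{C})
follows from Eq.~(\ref{A}). Let $X$ and $X'$ be independent samples of $\nu$
and $\pi$, and put
\begin{equation}
X_\theta=X\cos\theta+X'\sin\theta,\qquad \gamma^2=t^{-\frac1{2d+2}}+N^{-1}.
\end{equation}
We claim that the law $\nu_\theta$ of $X_\theta$ has
$I(\nu_\theta)\le C\gamma n$ for all $\theta$. Indeed,
\begin{equation}
s_x(X_\theta)-\sigma=[s_x(X)-\sigma]\cos^2\theta+[s_x(X')-\sigma]\sin^2\theta
+\frac{X_x\cdot X'_x}N\sin2\theta .
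\end{equation}
By the $O(N)$ invariance of $\pi$,
$\av{(X_x\cdot X'_x)^2}=N\av{s_x(X)}\av{s_x(X')}$. Together with
Eq.~(\ref{large}) this gives
$V^{-1}\sum_x\av{[s_x(X_\theta)-\sigma]^2}\le C\gamma^2$. Now write
$\nabla H=(-\Delta+\mu)\vp+R(\vp)$, with $R_x=g(s_x-\sigma)\vp_x$. The
Cauchy-Schwarz inequality and Eq.~(\ref{mom}) yield
$\av{|R(X_\theta)|^2}\le C\gamma n$. The logarithmic gradient of the density
of $X_\theta$ is the conditional average of
$u(X)\cos\theta-\beta\nabla H(X')\sin\theta$ given $X_\theta$ \cite{stam}. On
adding $\beta\nabla H(X_\theta)$ the linear parts cancel, and we are left with
\begin{equation}
v_\theta(X_\theta)=\beta R(X_\theta)+\big\langle[v(X)-\beta R(X)]\cos\theta
-\beta R(X')\sin\theta\,\big|\,X_\theta\big\rangle .
\end{equation}
Each term has mean square at most $C\gamma n$, which proves the claim.

The function $w_h=\ln p_{t_0+h}(\vp,\cdot)$ satisfies
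$\partial_hw=\cA w+T|\nabla w|^2$. Let $\theta$ sweep a right angle at constant
speed as $h$ goes from $0$ to $h_*=\gamma^{-1/2}\le t$. Integrating $\cA w$ by
parts and completing the square,
\begin{equation}
\begin{split}
\frac d{dh}\av{w_h(X_\theta)}
&=\av{T|\nabla w|^2+\nabla w\cdot(\partial_hX_\theta-Tv_\theta)}\\
&\ge-\frac1{4T}\av{|\partial_hX_\theta-Tv_\theta|^2}\ge-C\gamma n .
\end{split}
\end{equation}
The average of $w$ equals $D(\nu)\ge0$ at $h=0$ and
$-D(\pi|\delta_\vp K_{t_0+h_*})$ at $h=h_*$. Since relative entropy does not
increase under the dynamics, $D(\pi|\delta_\vp K_{2t})\le C\gamma^{1/2}n$.
Equation (\ref{jensen}) now gives $\epsilon_-(4t)\le C\gamma^{1/2}$, which is
Eq.~(\ref{C}).

For $N=1$ there is no room to rotate, and we use monotonicity instead.
Solutions driven by the same noise preserve their sitewise order. The
difference $a\ge0$ of two ordered solutions obeys
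$\dot a\le\Delta a+|r|a-ga^3/4$, so that $a_x\le C(1+t^{-1/2})$ by the maximum
principle. Sending uniform initial data to $\pm\infty$ thus produces two
solutions $X^\pm(t)$, defined for $t>0$, which enclose all the others. Their
laws are translation invariant, satisfy Eq.~(\ref{mom}), and are exchanged by
$\vp\to-\vp$. The mean $m(t)=\av{X^+_x(t)}$ is nonnegative and nonincreasing.
Write $M^\pm=\sum_xX_x^\pm$ and fix $\delta\in(0,1)$. We will show that, at a
suitable time, $X^+$ and $X^-$ nearly coincide with probability at least
$e^{-2\delta V}$.

First, $M^+$ is unlikely to be too large. Fix $t'\ge3$. For $t\ge t'$, the
field $X^+(t)$ lies below the solution restarted from $+\infty$ at time
$t-t'$. By the Hessian bound, the magnetization of the latter is a Lipschitz
function of the white noise, with constant $Ce^{|r|t'}\sqrt V$. Gaussian
concentration \cite{bgl} then gives
\begin{equation}
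{\rm Prob}\big[M^+(t)>(m(t')+\delta)V\big]\le e^{-2\kappa V},
\label{plus}
\end{equation}
where $\kappa\in(0,\delta)$ depends only on $t'$ and $\delta$.

Second, $M^-$ can be made large at a smaller cost. Suppose that the law $\nu$
of $X^+(t)$ has $I(\nu)\le\eta V$. Take $L\ge4\ell$, let $B$ be one of the
boxes, and let $W$ be the sum of $\vp_x\vp_y$ over the bonds leaving $B$. The
average of $\vp$ in $B$ has mean $m(t)$ and bounded variance, while
$\av{|W|}\le C\ell^{d-1}$. By the inequalities of Cantelli and Markov, the
event
\begin{equation}
\sum_{x\in B}\vp_x\ge(m(t)-\delta)|B|,\qquad|W|\le C\ell^{d-1}/\delta^2
\label{event}
\end{equation}
has probability at least $c\delta^2$. Let $\tilde\nu$ be obtained from $\nu$ by
resampling the field in $B$ from the conditional Gibbs measure. Translation
invariance and Eq.~(\ref{lsi}) give $D(\nu|\tilde\nu)\le Ce^{C|B|}|B|\eta$. By
Pinsker's inequality, the total variation distance of $\nu$ and $\tilde\nu$
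vanishes with $\eta$, uniformly in $L$. Reversing the field in $B$ changes $H$
by $2W$. On the event (\ref{event}), it therefore changes the density of
$\tilde\nu$ by a factor of at least $\exp(-C\ell^{d-1}/\delta^2)$.

Choose first $\ell$ large and then $\eta$ small, depending only on $\kappa$ and
$\delta$. The reversed event then has $\nu$-probability at least
$e^{-\kappa|B|}$. By symmetry, $\sum_{x\in B}X^-_x(t)\ge(m(t)-\delta)|B|$ holds
with at least this probability. These events, one for each box, are increasing
and hence positively correlated \cite{harris}. Indeed, $X^-(t)$ is a limit of
Euler approximations with truncated drift, which are increasing functions of
the independent noise increments. Multiplying over the boxes,
\begin{equation}
{\rm Prob}\big[M^-(t)\ge(m(t)-\delta)V\big]\ge e^{-\kappa V}.
\label{minus}
\end{equation}

It remains to choose the times. Put $t_1=3$. Given $t_j$, let
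$\kappa_j,\ell_j,\eta_j$ be the above constants for $t'=t_j$, and put
$t_{j+1}=t_j+C/\eta_j$. None of these numbers depends on $L$. Since
$0\le m\le C$, there is a $j\le C/\delta$ with $m(t_j)-m(t_{j+1})\le\delta$.
Since $D\le CV$, there is a $t\in[t_j,t_{j+1}]$ with $I\le\eta_jV$. For $L$
larger than some $L_0(\delta)$, Eqs.~(\ref{plus}) and (\ref{minus}) show that
the event
\begin{equation}
M^+(t)-M^-(t)\le3\delta V
\end{equation}
has probability at least $e^{-\kappa_jV}-e^{-2\kappa_jV}\ge e^{-2\delta V}$. On
this event the solutions started from any $\vp$ and $\vp'$ are at squared
distance at most $C\delta V$, because $0\le X_x^+-X_x^-\le C$.

Condition the laws of these two solutions on the event, evolve them for one
more unit of time, and call $f,f'$ the resulting densities relative to $\pi$.
Then $p_{t+1}(\vp,\cdot)\ge e^{-2\delta V}f$, and similarly for $\vp'$. By
Jensen's inequality and Eq.~(\ref{harnack}),
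\begin{equation}
\ln p_{2t+2}(\vp,\vp')\ge-4\delta V+\pi(f\ln f')
\ge-4\delta V-D(f\pi|f'\pi)\ge-C\delta V .
\end{equation}
This bound persists at later times, and $t$ is bounded in terms of $\delta$
alone. For the finitely many sizes $L\le L_0$, Eq.~(\ref{A}) and Doeblin's
theorem give $p_t\to1$ uniformly. As $\delta$ is arbitrary, Eq.~(\ref{D}) is
proved.

We can now return to the heat. Inserting Eqs.~(\ref{B})--(\ref{D}) into
Eq.~(\ref{sandwich}), we arrive at the main result,
\begin{equation}
\lim_{t_w,\,t-t_w\to\infty}\cL(\cQ;t,t_w)=\min_{|z|<\beta}
\big[\psi(\beta-z)+\psi(\beta+z)-2\psi(\beta)-z\cQ\big],
\label{main}
\end{equation}
for $N=1$ and for $N\to\infty$. The convergence is uniform in $\cQ$ and in the
initial state, and the limit does not depend on the ratio $t/t_w$. For any
other $N$, all limit points of $\cL$ lie between $\cL_\infty-CN^{-1/4}$ and
$\cL_\infty$. Since the bounds are uniform in $N$ and $V$, these may be sent to
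infinity in either order before the times. If instead $\tau$ is kept fixed,
Eq.~(\ref{prob}) shows that $n^{-1}\ln(P/P_{eq})$ lies between
$-\epsilon_-(t_w)$ and $\epsilon_+(t_w)$.

For $N\to\infty$ the result is explicit. Equation (\ref{sph}) gives the
familiar spherical free energy \cite{berlkac},
\begin{equation}
\psi(b)=\min_{\mu\ge0}\Big[\frac{b(\mu-r)^2}{4g}
-\frac12\int\frac{d^dk}{(2\pi)^d}\ln\frac{b(\omega_k+\mu)}{2\pi}\Big],
\end{equation}
where $\omega_k=2\sum_i(1-\cos k_i)$ and the integral runs over the Brillouin
zone. For $d\ge3$ the minimum is at $\mu=0$ when
$b\ge\beta_c=(g/|r|)\int d^dk\,(2\pi)^{-d}\omega_k^{-1}$. In that range
$\psi=br^2/4g-\frac12\ln b+{\rm const}$. Hence, for $T<T_c$, one has
$\Lambda(z)=-\frac12\ln(1-T^2z^2)$ as long as $|z|\le\beta-\beta_c$. Solving
$\cQ=\Lambda'(z)=z/(\beta^2-z^2)$, we obtain
\begin{equation}
\cL_\infty(\cQ)=\frac12\Big[1-\sqrt{1+4\beta^2\cQ^2}
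+\ln\frac{1+\sqrt{1+4\beta^2\cQ^2}}2\Big]
\label{explicit}
\end{equation}
for $|\cQ|\le\cQ_c$, where
\begin{equation}
\cQ_c=\frac{T_c(T_c-T)}{2T_c-T}.
\end{equation}
At $\pm\cQ_c$ one of the arguments $\beta\pm z$ crosses $\beta_c$, and
$\cL_\infty$ is singular. In $d=3$, for instance, the $\mu$-dependent part of
the bracket in $\psi$ is
$-|r|(\beta_c-b)\mu/2g+\mu^{3/2}/12\pi+O(\mu^2)$. Just below $\beta_c$, then,
$\psi$ acquires the leading correction
$-\frac{8\pi^2}3(|r|/g)^3(\beta_c-b)^3$, and the third derivative of
$\cL_\infty$ jumps at both thresholds. More generally, the crossing occurs at
\begin{equation}
\cQ=\pm\big[\psi'(2\beta-\beta_c)-\psi'(\beta_c)\big]
\label{thr}
\end{equation}
whenever $T<2T_c$. The two thresholds merge at $\cQ=0$ in the critical quench,
separate again above $T_c$, and move off to infinity as $T\to2T_c$.

This should be compared with the singularities of
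Refs.~\cite{cgpz,zcgp,csz}, beyond which a single Fourier mode supplies a
macroscopic part of the heat. In Eq.~(\ref{main}) a heat fluctuation
corresponds to two thermal states, at inverse temperatures $\beta+z$ at time
$t_w$ and $\beta-z$ at time $t$. Below $T_c$ both are ordered for
$|\cQ|<\cQ_c$, and at the threshold the hotter one \emph{loses} its
condensate. The two approaches differ because the Gaussian theory replaces
$s_x$ by its mean value. That is appropriate for typical histories, or for one
component moving in the background of the others. It is not appropriate for a
heat of order $NV$, in which all the components take part. The discrepancy is
plainest at $T=0$, where the true dynamics has $dH/dt=-|\nabla H|^2$. Positive
heat is then impossible, whereas the Gaussian theory assigns it a finite rate.

The bounds also settle the question of the fluctuation relation for every $N$.
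By Eqs.~(\ref{tail}), (\ref{sandwich}) and (\ref{A}), for all $t_w,\tau\ge1$,
\begin{equation}
\cL(\cQ;t,t_w)=-\beta|\cQ|+\tfrac14\ln|\cQ|+O(1),\qquad|\cQ|\to\infty,
\end{equation}
uniformly in $N$ and in the times. Both tails are thus governed by the bath,
and no internal temperature appears in them. Furthermore, since $P_{eq}$ is
even, for all $Q$ and all $t\ge t_w\ge1$ we have
\begin{equation}
\frac1n\Big|\ln\frac{P(Q;t,t_w)}{P(-Q;t,t_w)}\Big|
\le\epsilon_+(t_w)+\epsilon_-(t_w)\le C .
\label{asym}
\end{equation}
The asymmetry is bounded in $\cQ$, so Eq.~(\ref{fr}) with $\Delta\beta\neq0$
cannot hold in the tails. For $N=1$ and $N\to\infty$ the asymmetry vanishes
uniformly as the system ages. An approximately linear asymmetry over a limited
range of $Q$ is not excluded, but Eq.~(\ref{asym}) limits its size.

Finally, Eq.~(\ref{main}) also holds for the Ising model, $\vp_x=\pm1$ and
$H=-\sum_{\av{xy}}\vp_x\vp_y$, with heat-bath dynamics at unit rate per site.
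Here $z$ ranges over the real line and $|\cQ|<2d$. Equation (\ref{A}) is
immediate, because the flip rates are bounded above and below. Define
$TI(f\pi)=-4\pi(\sqrt f\,\cA\sqrt f)$. By the Stroock-Varopoulos inequality
\cite{dsc}, the formulas for $dD/dt$ and $\dot y$ hold as upper bounds, which
is all we used. Equation (\ref{lsi}) holds in each finite set with a constant
independent of the boundary values, and $D(\nu_\Gamma|\pi_\Gamma)\le C|\Gamma|$
trivially. Hence $\epsilon_+\to0$.

In the proof of Eq.~(\ref{D}), $X^\pm$ now start from the two uniform states,
and monotonicity and positive correlations are classical
\cite{harris,liggett}. Only two estimates need a new justification. Equation
(\ref{plus}) follows from the exponential martingale inequality, since the
conditional expectation of the magnetization at time $t'$ makes jumps of size
at most $2e^{Ct'}$ \cite{liggett}, at a total rate of at most $V$. For the
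second inequality (\ref{harnack}), let $\vp$ and $\vp'$ differ on a set
$\Sigma$. Take a trajectory of unit duration starting from $\vp$, and reverse
each spin of $\Sigma$ up to an independent uniformly distributed time. The new
trajectory starts from $\vp'$ and has the same endpoint. Relative to the
dynamics started from $\vp'$, its law has density at most $C^{|\Sigma|+J}$,
where $J$ counts the flips within unit distance of $\Sigma$. This factor
accounts for the changed rates and for the at most $2^J$ choices of the
inserted flips. Since $\av J\le C|\Sigma|$, we get
$D(\delta_\vp K_1|\delta_{\vp'}K_1)\le C|\Sigma|$, and convexity extends this
to any coupling.

In two dimensions the aging limit of the heat large deviation function is
therefore given by Onsager's free energy \cite{onsager}, for which
$\psi''(b)\simeq-(8/\pi)\ln|b-\beta_c|$. Because $\cL_\infty''=-1/\Lambda''$,
the curvature of $\cL_\infty$ vanishes as an inverse logarithm at the
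thresholds (\ref{thr}). A second pair of thresholds comes from the
antiferromagnetic point $b=-\beta_c$.

In summary, we have obtained the aging limit of the heat large deviation
function of an interacting ferromagnet quenched to any positive temperature,
for scalar, Ising and large-$N$ order parameters. Although coarsening never
ends, the cost of an extensive heat fluctuation is eventually fixed by
equilibrium thermodynamics, and its singularities are images of the critical
point. Two questions remain open. For $2\le N<\infty$ we have not removed the
$O(N^{-1/4})$ gap in the lower bound. Also, we have only bounded the
corrections to Eq.~(\ref{main}), which contain the mean heat and the
dependence on $t/t_w$. In the three cases solved here, any effective
temperature of the heat statistics has to be sought in these corrections.

\begin{thebibliography}{99}

\bibitem{touchette} H. Touchette, Phys. Rep. {\bf 478}, 1 (2009).

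\bibitem{fr} G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. {\bf 74}, 2694
(1995); C. Jarzynski and D. K. W\'ojcik, Phys. Rev. Lett. {\bf 92}, 230602
(2004).

\bibitem{crisrit} A. Crisanti and F. Ritort, Europhys. Lett. {\bf 66}, 253
(2004).

\bibitem{cgp} F. Corberi, G. Gonnella and A. Piscitelli, \emph{Heat exchanges
in coarsening systems}, arXiv:1111.0448.

\bibitem{cgpz} F. Corberi, G. Gonnella, A. Piscitelli and M. Zannetti,
\emph{Heat exchanges in a quenched ferromagnet}, arXiv:1211.0829.

\bibitem{zcgp} M. Zannetti, F. Corberi, G. Gonnella and A. Piscitelli,
\emph{Energy and heat fluctuations in a temperature quench}, arXiv:1409.2798.

\bibitem{csz} A. Crisanti, A. Sarracino and M. Zannetti, Phys. Rev. E
{\bf 95}, 052138 (2017), arXiv:1704.01739.

\bibitem{review} F. Corberi and A. Sarracino, \emph{Probability distributions
with singularities}, arXiv:1903.09547.

\bibitem{meibohm} J. Meibohm and M. Esposito, \emph{Landau theory for
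finite-time dynamical phase transitions}, arXiv:2205.10311.

\bibitem{ensembles} O. E. Lanford, in \emph{Statistical Mechanics and
Mathematical Problems}, Lecture Notes in Physics {\bf 20} (Springer, 1973).
For the thermodynamic limit with unbounded spins see J. L. Lebowitz and E.
Presutti, Commun. Math. Phys. {\bf 50}, 195 (1976).

\bibitem{wang} F.-Y. Wang, Probab. Theory Relat. Fields {\bf 109}, 417 (1997);
J. Math. Pures Appl. {\bf 94}, 304 (2010).

\bibitem{bgl} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry
of Markov Diffusion Operators} (Springer, 2014).

\bibitem{stam} A. J. Stam, Inform. Control {\bf 2}, 101 (1959); N. M.
Blachman, IEEE Trans. Inform. Theory {\bf 11}, 267 (1965).

\bibitem{holley} R. Holley, Commun. Math. Phys. {\bf 23}, 87 (1971). At large
$N$, entropy-dissipation inequalities with a defect are also known for
mean-field particle systems; see S. Wang, arXiv:2408.03283, and references
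therein. They assume a uniform logarithmic Sobolev inequality for the
linearized problem, which is not available here below $T_c$.

\bibitem{vw} S. Vempala and A. Wibisono, Adv. Neural Inf. Process. Syst.
{\bf 32} (2019).

\bibitem{harris} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13
(1960); Ann. Probab. {\bf 5}, 451 (1977); I. Herbst and L. Pitt, Probab.
Theory Relat. Fields {\bf 87}, 275 (1991).

\bibitem{berlkac} T. H. Berlin and M. Kac, Phys. Rev. {\bf 86}, 821 (1952);
H. E. Stanley, Phys. Rev. {\bf 176}, 718 (1968).

\bibitem{dsc} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. {\bf 6}, 695
(1996).

\bibitem{liggett} T. M. Liggett, \emph{Interacting Particle Systems}
(Springer, 1985).

\bibitem{onsager} L. Onsager, Phys. Rev. {\bf 65}, 117 (1944).

\end{thebibliography}

\end{document}
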